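\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xll}{(X,d,\ll,\leq,\tau)}

\title{Conformal transformations of Lorentzian pre-length spaces\\ beyond strong causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manzano, Mosani, S\"amann and Zoghlami defined conformal changes $\tau\mapsto\tau_\Omega$ of Lorentzian pre-length spaces. For intrinsic, quasi-strongly causal spaces they proved that $\tau_\Omega$ is a time separation function and that conformal changes can be composed and inverted. We give necessary and sufficient conditions for each of these conclusions. The first needs no causality assumption when compact causal curves have finite length, so it holds in every Lorentzian length space. Both hold if the space is distinguishing along curves, and no natural definition of conformal change yields a group action on all intrinsic spaces. For a smooth spacetime, we prove that synthetic and classical lengths agree throughout the conformal class if and only if the spacetime is distinguishing. The proof also removes the causality hypothesis from the Beem--Ehrlich characterisation of global hyperbolicity. Finally, we show that Beem's conformal completeness theorem has a synthetic version for timelike rays, but fails for timelike geodesics.
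\end{abstract}

\tableofcontents

\section{Introduction}

A conformal rescaling of a spacetime metric changes proper times and keeps the light cones fixed. It separates the causal content of a spacetime from its metric content, and it underlies the definitions of null infinity and of black holes. In low regularity one would like to have this operation in the framework of Kunzinger and S\"amann \cite{KS18}, where the metric tensor is replaced by a time separation function $\tau$.

Such an operation was constructed by Manzano, Mosani, S\"amann and Zoghlami \cite{MMSZ25}. To a \emph{conformal factor}, that is, a continuous function $\Omega\colon X\to(0,\infty)$, they attach a conformal length $L^\tau_\Omega$ of causal curves and its supremum $\tau_\Omega$ over the curves joining two points. The following definition collects what one asks of this construction.

\begin{definition}[Conformal stability]
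A Lorentzian pre-length space $\Xll$ is \emph{conformally stable} if $\tau_1=\tau$ and, for all conformal factors $\Omega,\Omega'$, the map $\tau_\Omega$ is a time separation function for $(X,d,\ll,\leq)$ and $(\tau_\Omega)_{\Omega'}=\tau_{\Omega\Omega'}$.
\end{definition}

The identity $\tau_1=\tau$ says that the space is intrinsic. The main result of \cite[\S\S3.3, 3.5]{MMSZ25} is that intrinsic, quasi-strongly causal spaces are conformally stable, so that being conformally related is an equivalence relation among them. In this article we determine all conformally stable spaces. For an intrinsic space we prove the following, in terms of three conditions (C1)--(C3) that do not mention conformal factors.
\begin{itemize}\itemsep0pt
\item Every $\tau_\Omega$ is a time separation function if and only if (C1) holds (Theorem~\ref{thm:lsc}). This condition only concerns compact curves of infinite length. It is void if $\tau$ is finite or if $X$ is a Lorentzian length space.
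\item The law $(\tau_\Omega)_{\Omega'}=\tau_{\Omega\Omega'}$ holds if and only if (C2) and (C3) hold (Theorem~\ref{thm:group}).
\item All three conditions hold if $X$ is distinguishing along curves (Theorem~\ref{thm:dist}). For locally compact, non-totally imprisoning spaces with mild local regularity, conformal stability is \emph{equivalent} to being distinguishing (Theorem~\ref{thm:iff}).
\end{itemize}
One might hope to dispense with all hypotheses except intrinsicness. This is impossible for the construction of \cite{MMSZ25}, already for smooth causal spacetimes (Example~\ref{ex:misner}). It is also impossible for any other natural construction (Proposition~\ref{prop:nogo}).

For smooth spacetimes, the synthetic length is known to agree with the classical one under strong causality \cite[Prop.~2.32]{KS18}, \cite[\S4.1]{MMSZ25}. We show that they agree for every metric in the conformal class exactly when the spacetime is distinguishing (Theorem~\ref{thm:smooth}). The key step is that total imprisonment forces $\tau$ to be infinite at arbitrarily small scales (Proposition~\ref{prop:imprison}). As a consequence, a spacetime is globally hyperbolic if and only if all conformal metrics have finite time separation (Corollary~\ref{cor:gh}). Beem and Ehrlich proved this for strongly causal spacetimes \cite[Thm.~4.30]{BEE96}. We also take up the problem, posed in the outlook of \cite{MMSZ25}, of a synthetic version of Beem's conformal completeness theorem \cite{Bee76a}. The answer is positive for timelike rays and negative for timelike geodesics (Theorems~\ref{thm:rays} and~\ref{thm:beem}).

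We comment on related work. The passage from strong causality to distinction has a classical model in Malament's extension \cite{Mal77} of the theorem of Hawking, King and McCarthy \cite{HKM76}. Distinction has also recently been used in place of strong causality in the synthetic regularity theory of \cite{BHS26}. Minguzzi \cite{Min09} characterised distinction by the local behaviour of $\tau$ and, assuming non-total imprisonment, global hyperbolicity by the continuity of $\tau$ in the conformal class. We rely on his work \cite{Min08} on imprisoned curves. Finiteness of $\tau$ for a single metric was studied by Rennie and Whale \cite{RW19}. An approach to conformal changes of measured spaces, by Braun and S\'alamo Candal, is announced in \cite{MMSZ25}.

Section~\ref{sec:prelim} recalls the setting and the conformal length. Section~\ref{sec:main} contains the characterisation of conformal stability, its relation to distinction, and the impossibility result. Section~\ref{sec:appl} treats smooth spacetimes, global hyperbolicity and completeness.

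\section{Preliminaries}\label{sec:prelim}

We first fix our conventions, and then record the properties of conformal length that hold without any causality assumption.

\subsection{Lorentzian pre-length spaces}

\begin{definition}[Lorentzian pre-length space \cite{KS18}]
Let $(X,d)$ be a metric space with a preorder $\leq$ and a transitive relation $\ll$ contained in $\leq$. A \emph{time separation function} is a lower semicontinuous map $\tau\colon X\times X\to[0,\infty]$ such that $\tau(x,y)>0$ if and only if $x\ll y$, and $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ whenever $x\leq y\leq z$. Then $\Xll$ is a \emph{Lorentzian pre-length space}.
\end{definition}

Throughout, $X$ denotes such a space. The relation $\ll$ is open and has the \emph{push-up property}: $x\leq y\ll z$ and $x\ll y\leq z$ each imply $x\ll z$. We use the usual notation $I^\pm(x)$, $J^\pm(x)$, $I(x,y)=I^+(x)\cap I^-(y)$ and $J(x,y)=J^+(x)\cap J^-(y)$.

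A \emph{causal} (resp.\ \emph{timelike}) curve is a continuous map $t\mapsto\gamma_t$ with $\gamma_s\leq\gamma_t$ (resp.\ $\gamma_s\ll\gamma_t$) for $s<t$. Its domain is a compact interval unless stated otherwise. We allow constant curves. This does not alter $\tau_\Omega$ on the intrinsic spaces of \cite{MMSZ25}: there, $\tau(x,x)>0$ yields a closed curve of positive length, which can be traversed repeatedly. Theorems~\ref{thm:lsc} and~\ref{thm:group} and their proofs are unchanged if curves are required to be Lipschitz, as in \cite{KS18}.

The space is \emph{distinguishing} if each of $I^+(x)=I^+(y)$ and $I^-(x)=I^-(y)$ implies $x=y$. It is \emph{non-totally imprisoning} if the causal curves in any compact set have bounded $d$-length. It is \emph{quasi-strongly causal} if every neighbourhood $U$ of a point $x$ contains a neighbourhood $V$ of $x$ such that causal curves with both endpoints in $V$ stay in $U$.

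\subsection{Conformal length}

We call $\rho\colon X\times X\to[0,\infty]$ \emph{superadditive} if $\rho(\gamma_r,\gamma_t)\geq\rho(\gamma_r,\gamma_s)+\rho(\gamma_s,\gamma_t)$ for all causal curves $\gamma$ and all $r<s<t$. It is convenient to state the definitions of \cite{MMSZ25} for such maps.

\begin{definition}[Conformal length and time separation]
For superadditive $\rho$, a conformal factor $\Omega$ and a causal curve $\gamma\colon[a,b]\to X$, set
\[
L^\rho_\Omega(\gamma):=\inf_{a=t_0<\dots<t_m=b}\ \sum_{i=0}^{m-1}\Big(\max_{[t_i,t_{i+1}]}\Omega\circ\gamma\Big)\,\rho(\gamma_{t_i},\gamma_{t_{i+1}}),\qquad L^\rho:=L^\rho_1 .
\]
Let $\rho_\Omega(x,y)$ be the supremum of $L^\rho_\Omega$ over the causal curves from $x$ to $y$, and $0$ if there are none. The \emph{length} of $\gamma$ is $L^\tau(\gamma)$, and $X$ is \emph{intrinsic} if $\tau_1=\tau$.
\end{definition}

The sums decrease under refinement of the partition. Hence $L^\rho_\Omega$ is additive under concatenation, and
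\begin{equation}\label{eq:minmax}
(\min\Omega\circ\gamma)\,L^\rho(\gamma)\leq L^\rho_\Omega(\gamma)\leq(\max\Omega\circ\gamma)\,L^\rho(\gamma);
\end{equation}
see \cite[\S3.2]{MMSZ25}, where the proofs use only superadditivity. Additivity shows that $\rho_\Omega$ is superadditive and that
\begin{equation}\label{eq:easy}
L^\rho_\Omega(\gamma)\leq L^{\rho_\Omega}(\gamma)\leq\rho_\Omega(\gamma_a,\gamma_b).
\end{equation}
If $L^\rho(\gamma)=\infty$, then $L^\rho_\Omega(\gamma)=\infty$. Otherwise, additivity and \eqref{eq:minmax} place $L^\rho_\Omega(\gamma)$ between lower and upper Riemann--Stieltjes sums, so
\begin{equation}\label{eq:int}
L^\rho_\Omega(\gamma)=\int_a^b\Omega(\gamma_t)\,d\ell(t),\qquad \ell(t):=L^\rho(\gamma|_{[a,t]}).
\end{equation}

We shall use Cousin's lemma in the following form, obtained from the usual one by cutting each interval at its tag.

\begin{lemma}[Cousin]\label{lem:cousin}
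For every function $\delta\colon[a,b]\to(0,\infty)$ there is a partition of $[a,b]$ in which each interval has an endpoint $t$ such that its length is less than $\delta(t)$.
\end{lemma}

\section{Conformally stable Lorentzian pre-length spaces}\label{sec:main}

Without strong causality, two nearby points of a curve may be joined by detours that travel far away. A conformal factor can give these detours any weight. In this section we measure them and determine when they affect $\tau_\Omega$.

\subsection{The length measure and the time spent in an open set}

A parameter $t$ of a causal curve $\gamma\colon[a,b]\to X$ is \emph{singular} if $t<b$ and $\tau(\gamma_t,\gamma_s)=\infty$ for all $s>t$, or if $t>a$ and $\tau(\gamma_s,\gamma_t)=\infty$ for all $s<t$.

\begin{lemma}\label{lem:atoms}
A causal curve has infinite length if and only if it has a singular parameter. If its length is finite, then $t\mapsto L^\tau(\gamma|_{[a,t]})$ is continuous.
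\end{lemma}
\begin{proof}
A partition containing a singular parameter has infinite sum, and sums decrease under refinement. So a singular parameter forces infinite length. If there is none, then for each $t$ the time separation between $\gamma_t$ and $\gamma_s$, taken in causal order, is finite for $s$ near $t$. Lemma~\ref{lem:cousin} gives a partition with finite sum.

Suppose the length is finite and $t<b$. Choose $t'>t$ with $\tau(\gamma_t,\gamma_{t'})<\infty$. For $t<s<t'$,
\[
L^\tau(\gamma|_{[t,s]})\leq\tau(\gamma_t,\gamma_s)\leq\tau(\gamma_t,\gamma_{t'})-\tau(\gamma_s,\gamma_{t'}).
\]
By lower semicontinuity the right-hand side tends to $0$ as $s\downarrow t$. Left continuity follows by time reversal.
\end{proof}

A curve $\gamma$ of finite length thus carries a finite measure $\mu_\gamma$ \emph{without atoms} on its domain, and $L^\tau_\Omega(\gamma)=\int\Omega\circ\gamma\,d\mu_\gamma$ by \eqref{eq:int}.

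\begin{definition}[Time spent in an open set, timelike support]
For an open set $U$ and a causal curve $\eta$, let $L(\eta;U)$ be the supremum of the total length of finitely many non-overlapping subarcs of $\eta$ contained in $U$. Let $T_U(x,y)$ be the supremum of $L(\eta;U)$ over the causal curves from $x$ to $y$, with $\sup\emptyset=0$. The \emph{timelike support} of $(x,y)$ is the closed set
\[
S(x,y):=\{z\in X:\ T_U(x,y)>0\text{ for every open }U\ni z\}.
\]
\end{definition}

By concatenation, $T_U$ is superadditive. In particular, $T_U(\gamma_s,\gamma_t)$ and $S(\gamma_s,\gamma_t)$ increase with the interval $[s,t]$. By \eqref{eq:minmax},
\begin{equation}\label{eq:lower}
\tau_\Omega\geq c\,T_U\qquad\text{if }\Omega\geq c\text{ on }U.
\end{equation}
If $\eta$ joins $x$ to $y$ and has finite length, then $L(\eta;U)=\mu_\eta(\eta^{-1}(U))$. Hence $\eta$ maps the support of $\mu_\eta$ into $S(x,y)$.

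\begin{definition}[Conditions on detours]
The conditions below refer to all causal curves $\gamma\colon[0,1]\to X$. Each is understood to include its time reverse.
\begin{enumerate}[label=(C\arabic*)]
\item If $\tau(\gamma_0,\gamma_t)=\infty$ for all $t>0$, then every countable open cover of $X$ has a member $U$ with $\sup_{0<t<1}T_U(\gamma_t,\gamma_1)=\infty$.
\item If $\gamma$ has finite length and $t_n\downarrow0$, then every sequence $z_n\in S(\gamma_0,\gamma_{t_n})$ has a convergent subsequence.
\item If $\gamma$ has finite length and $U$ is an open set whose closure does not meet $\gamma$, then $L^{T_U}(\gamma)=0$.
\end{enumerate}
\end{definition}

Informally, (C1) says that an infinite time separation is not produced only at infinity. Condition (C2) says that detours between nearby points do not escape to infinity, and (C3) that the time they spend away from the curve is negligible.

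\subsection{Lower semicontinuity of the conformal time separation}

The following proof shortens curves at both ends, as in \cite[\S3.3]{MMSZ25}. The absence of atoms takes the place of quasi-strong causality.

\begin{theorem}\label{thm:lsc}
Let $X$ be intrinsic. Then $\tau_\Omega$ is a time separation function for $(X,d,\ll,\leq)$ for every conformal factor $\Omega$ if and only if \textup{(C1)} holds. In that case every $\tau_\Omega$ is intrinsic.
\end{theorem}
\begin{proof}
Assume (C1) and fix $\Omega$. By \eqref{eq:minmax} and intrinsicness, $\tau_\Omega(x,y)>0$ if and only if $x\ll y$. We claim:
\begin{equation}\label{eq:trim}
\text{if }\tau_\Omega(p,q)>c\geq0,\text{ there are }p'\in I^+(p),\ q'\in I^-(q)\text{ with }\tau_\Omega(p',q')>c.
\end{equation}
Choose a causal curve $\gamma\colon[a,b]\to X$ from $p$ to $q$ with $L^\tau_\Omega(\gamma)>c$.

Suppose that $\gamma$ has finite length. Since $\mu_\gamma$ is nonzero and has no atoms, the extreme points of its support satisfy $t_1<t_2$. For $t_1<s<s'<t_2$, the arcs $\gamma|_{[a,s]}$ and $\gamma|_{[s',b]}$ have positive length, so $p\ll\gamma_s$ and $\gamma_{s'}\ll q$. Moreover $L^\tau_\Omega(\gamma|_{[s,s']})\to L^\tau_\Omega(\gamma)$ as $s\downarrow t_1$ and $s'\uparrow t_2$. This gives \eqref{eq:trim}.

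Suppose that $\gamma$ has infinite length. By Lemma~\ref{lem:atoms} and time reversal, we may assume that for some $t<b$ we have $\tau(\gamma_t,\gamma_s)=\infty$ for all $s>t$. Then $\gamma_t\ll q$, so $\gamma_{t'}\ll q$ for some $t'>t$. Apply (C1) to $\gamma|_{[t,t']}$ and the cover $\{\Omega>1/j\}$, $j\geq1$. By \eqref{eq:lower} there is $s\in(t,t')$ with $\tau_\Omega(\gamma_s,\gamma_{t'})>c$. As $p\leq\gamma_t\ll\gamma_s$, this gives \eqref{eq:trim} again.

Chronologically related points are joined by causal curves, since $X$ is intrinsic. So with $p',q'$ as in \eqref{eq:trim}, concatenation gives
\begin{equation}\label{eq:open}
\tau_\Omega(x,y)>c\qquad\text{for all }x\in I^-(p'),\ y\in I^+(q').
\end{equation}
These sets are neighbourhoods of $p$ and $q$, so $\tau_\Omega$ is lower semicontinuous.

Now let $x\leq y\leq z$. If $\tau_\Omega(x,y)$ and $\tau_\Omega(y,z)$ are both positive, the reverse triangle inequality follows by concatenation. If $\tau_\Omega(x,y)=0$, there need not be a curve from $x$ to $y$. In that case apply \eqref{eq:trim} to $(y,z)$. Push-up gives $x\ll p'$, and \eqref{eq:open} yields $\tau_\Omega(x,z)\geq\tau_\Omega(y,z)$. The case $\tau_\Omega(y,z)=0$ is symmetric. Finally, $\tau_\Omega$ is intrinsic by \eqref{eq:easy}.

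Conversely, let (C1) fail for a curve $\gamma$ and a cover $(U_j)_{j\geq1}$, so that $M_j:=\sup_{0<t<1}T_{U_j}(\gamma_t,\gamma_1)$ is finite for all $j$. Choose continuous $\varphi_j\colon X\to[0,1]$ with $\{\varphi_j>0\}=U_j$, and define the conformal factor
\[
\Omega:=\sum_{j\geq1}\frac{\varphi_j}{2^j(1+M_j)} .
\]
Let $\eta$ be a causal curve from $\gamma_t$ to $\gamma_1$, where $0<t<1$. It splits into finitely many arcs, each contained in some $U_j$, so it has finite length. Therefore
\[
L^\tau_\Omega(\eta)\leq\sum_{j\geq1}\frac{L(\eta;U_j)}{2^j(1+M_j)}\leq1 .
\]
Thus $\tau_\Omega(\gamma_t,\gamma_1)\leq1$ for $0<t<1$, whereas $\tau_\Omega(\gamma_0,\gamma_1)\geq L^\tau_\Omega(\gamma)=\infty$. So $\tau_\Omega$ is not lower semicontinuous.
\end{proof}

\begin{corollary}
Let $X$ be intrinsic. Suppose that its causal curves have finite length, or that its causal diamonds are relatively compact. Then $(X,d,\ll,\leq,\tau_\Omega)$ is an intrinsic Lorentzian pre-length space for every $\Omega$.
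\end{corollary}
\begin{proof}
In the first case (C1) is void. In the second, finitely many members $U_1,\dots,U_m$ of the given cover contain $J(\gamma_0,\gamma_1)$. Splitting curves into arcs gives $\tau(\gamma_t,\gamma_1)\leq\sum_jT_{U_j}(\gamma_t,\gamma_1)$. The left-hand side tends to $\infty$ as $t\downarrow0$, by lower semicontinuity.
\end{proof}

The first case includes all intrinsic spaces with finite $\tau$. It also includes all Lorentzian length spaces, since curves in a localising neighbourhood have finite length \cite[Def.~3.16]{KS18}.

\subsection{Composition and inversion of conformal changes}

Since $\tau_\Omega$ is always superadditive, the next statement makes sense whether or not (C1) holds.

\begin{theorem}\label{thm:group}
For intrinsic $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]\itemsep0pt
\item $(\tau_\Omega)_{\Omega'}=\tau_{\Omega\Omega'}$ for all $\Omega,\Omega'$.
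\item $(\tau_\Omega)_{1/\Omega}=\tau$ for all $\Omega$.
\item $L^{\tau_\Omega}=L^\tau_\Omega$ for all $\Omega$.
\item Conditions \textup{(C2)} and \textup{(C3)} hold.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b) holds because $\tau_1=\tau$.

(b)$\Rightarrow$(c). For a subinterval $I=[s,t]$ of the domain of $\gamma$, \eqref{eq:minmax} and (b) give
\[
L^{\tau_\Omega}(\gamma|_I)\leq\big(\max_I\Omega\circ\gamma\big)\,L^{\tau_\Omega}_{1/\Omega}(\gamma|_I)\leq\big(\max_I\Omega\circ\gamma\big)\,\tau(\gamma_s,\gamma_t).
\]
Summing over a partition and taking the infimum, we get $L^{\tau_\Omega}\leq L^\tau_\Omega$. The opposite inequality is \eqref{eq:easy}.

(c)$\Rightarrow$(a). If $\gamma$ has finite length, then \eqref{eq:int} for $\rho=\tau_\Omega$ gives
\[
L^{\tau_\Omega}_{\Omega'}(\gamma)=\int(\Omega'\Omega)\circ\gamma\,d\mu_\gamma=L^\tau_{\Omega\Omega'}(\gamma).
\]
Otherwise both sides are infinite. Now take suprema over curves.

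(c)$\Rightarrow$(d). Suppose that $\gamma$, $t_n$ and $z_n$ violate (C2). The balls $B(z_n,2/n)$ form a locally finite family. With $B_n:=B(z_n,1/n)$ we have $T_{B_n}(\gamma_0,\gamma_{t_n})>0$. Adding to $1$ a locally finite sum of bump functions, we obtain $\Omega$ so large on each $B_n$ that $\tau_\Omega(\gamma_0,\gamma_{t_n})\geq n$, by \eqref{eq:lower}. Then $\tau_\Omega(\gamma_0,\gamma_t)=\infty$ for all $t>0$. So $L^{\tau_\Omega}(\gamma)=\infty>L^\tau_\Omega(\gamma)$, contradicting (c).

Next let $\gamma$ and $U$ be as in (C3). Choose a continuous $\varphi\geq0$ that equals $0$ on $\gamma$ and $1$ on $\overline U$. For $\Omega=1+k\varphi$, \eqref{eq:lower} and (c) give
\[
k\,L^{T_U}(\gamma)\leq L^{\tau_\Omega}(\gamma)=L^\tau_\Omega(\gamma)=L^\tau(\gamma)<\infty .
\]
Letting $k\to\infty$ proves (C3).

(d)$\Rightarrow$(c). By \eqref{eq:easy}, it suffices to prove $L^{\tau_\Omega}(\gamma)\leq L^\tau_\Omega(\gamma)$ for curves $\gamma\colon[a,b]\to X$ of finite length. Fix $t<b$. Then $\Omega$ is bounded on $S(\gamma_t,\gamma_s)$ for $s>t$ close to $t$. Indeed, otherwise (C2) would give a convergent sequence along which $\Omega\to\infty$. Also $\tau(\gamma_t,\gamma_s)<\infty$ for such $s$, by Lemma~\ref{lem:atoms}. The same holds to the left of each $t>a$. By Lemma~\ref{lem:cousin} and additivity, we may therefore assume that $\tau(\gamma_a,\gamma_b)<\infty$ and that $\Omega\leq M$ on $S(\gamma_a,\gamma_b)$ for some $M>0$.

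Let $\varepsilon>0$, and cut $\gamma$ into arcs on which $\Omega$ oscillates by at most $\varepsilon$. Let $\beta$ be one of them, and put $c:=\max\Omega\circ\beta$ and $U:=\{\Omega>c+\varepsilon\}$. The closure of $U$ does not meet $\beta$. For $s<t$, every causal curve $\eta$ from $\beta_s$ to $\beta_t$ has finite length, and $\Omega\circ\eta\leq M$ on the support of $\mu_\eta$. Hence $L^\tau_\Omega(\eta)\leq(c+\varepsilon)L^\tau(\eta)+M\,L(\eta;U)$, and so
\[
\tau_\Omega(\beta_s,\beta_t)\leq(c+\varepsilon)\,\tau(\beta_s,\beta_t)+M\,T_U(\beta_s,\beta_t).
\]
Passing to common refinements of partitions, and using (C3) and \eqref{eq:minmax},
\[
L^{\tau_\Omega}(\beta)\leq(c+\varepsilon)L^\tau(\beta)+M\,L^{T_U}(\beta)\leq L^\tau_\Omega(\beta)+2\varepsilon L^\tau(\beta).
\]
Sum over the arcs and let $\varepsilon\to0$.
\end{proof}

Following \cite{MMSZ25}, two spaces $X$ and $\widetilde X$ are \emph{conformally related} if there are a homeomorphism $\iota\colon X\to\widetilde X$, preserving both relations in both directions, and a conformal factor $\Omega$ with $\iota^*\widetilde\tau=\tau_\Omega$.

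\begin{corollary}[Characterisation of conformal stability]
A Lorentzian pre-length space is conformally stable if and only if it is intrinsic and satisfies \textup{(C1)--(C3)}. This class is closed under conformal changes, and being conformally related is an equivalence relation on it.
\end{corollary}
\begin{proof}
The first assertion combines Theorems~\ref{thm:lsc} and~\ref{thm:group}. If $\tau$ is conformally stable, then $(\tau_\Omega)_{\Omega'}=\tau_{\Omega\Omega'}$ is a time separation function, $(\tau_\Omega)_1=\tau_\Omega$, and $((\tau_\Omega)_{\Omega'})_{\Omega''}=\tau_{\Omega\Omega'\Omega''}=(\tau_\Omega)_{\Omega'\Omega''}$. So $\tau_\Omega$ is conformally stable. The construction commutes with homeomorphisms that preserve the relations. Hence $(\mathrm{id},1)$ gives reflexivity, $(\iota^{-1},(1/\Omega)\circ\iota^{-1})$ gives symmetry, and $(\iota'\circ\iota,\Omega\cdot(\Omega'\circ\iota))$ gives transitivity.
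\end{proof}

\subsection{Distinguishing spaces}

We now locate conformal stability on the causal ladder.

\begin{definition}[Distinction along curves]
The space $X$ is \emph{distinguishing along curves} if every neighbourhood $U$ of a point $x$ contains a neighbourhood $V$ of $x$ such that causal curves with one endpoint equal to $x$ and the other in $V$ stay in $U$.
\end{definition}

This is implied by quasi-strong causality. It is strictly weaker, already for smooth spacetimes \cite[\S6.4]{HE73}.

\begin{theorem}\label{thm:dist}
An intrinsic space that is distinguishing along curves is conformally stable.
\end{theorem}
\begin{proof}
For (C1), take a member $U$ of the cover that contains $\gamma_0$. Choose $t'>0$ such that all causal curves from $\gamma_0$ to $\gamma_{t'}$ stay in $U$. By concatenation, so do those from $\gamma_t$ to $\gamma_{t'}$ for $0<t<t'$. Thus $T_U(\gamma_t,\gamma_1)\geq\tau(\gamma_t,\gamma_{t'})$, which tends to $\infty$ as $t\downarrow0$.

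For (C2), any closed ball about $\gamma_0$ contains all causal curves from $\gamma_0$ to $\gamma_{t_n}$ when $n$ is large. So it contains $z_n$, and $z_n\to\gamma_0$.

For (C3), the causal curves between $\gamma_t$ and $\gamma_s$ avoid $\overline U$ when $s$ is close to $t$. Lemma~\ref{lem:cousin} gives a partition whose $T_U$-sum is zero.
\end{proof}

For the converse we use an oscillating sequence, as in \cite[Prop.~2.6]{Min08}.

\begin{lemma}\label{lem:osc}
Suppose that every point is the initial point of a timelike curve, and that $I^+(p)=I^+(q)$. For each $y\gg p$ there are points $y\gg x_1\gg x_2\gg\cdots$ in $I^+(p)$ with $x_{2n}\to p$ and $x_{2n+1}\to q$. All causal curves from $x_{n+1}$ to $x_n$ lie in $I(p,y)$.
\end{lemma}
\begin{proof}
Both $p$ and $q$ lie in the closure of $I^+(p)$. If $x\in I^+(p)=I^+(q)$, then $I^-(x)$ is a neighbourhood of both. So it contains points of $I^+(p)$ arbitrarily close to either, and we may choose the $x_n$ recursively. The last assertion is push-up.
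\end{proof}

We consider two regularity properties, both of which hold for smooth spacetimes. The first is a form of the local causal closedness of \cite{ACS20}.
\begin{enumerate}[label=(R\arabic*)]
\item Every point has a neighbourhood $W$ such that $p\leq q$ whenever $p,q\in W$ are the limits of the initial and final points of a sequence of causal curves in $W$.
\item The sets $I^\pm(x)$ are nonempty, and any $x\ll y$ are joined by a causal curve all of whose nondegenerate subarcs have positive length.
\end{enumerate}

\begin{theorem}\label{thm:iff}
Let $X$ be intrinsic and locally compact.
\begin{enumerate}[label=\textup{(\roman*)}]\itemsep0pt
\item If $X$ satisfies \textup{(R1)} and is distinguishing, then it is distinguishing along curves, and so conformally stable.
\item Suppose that $X$ satisfies \textup{(R2)} and is non-totally imprisoning, and that its causal curves have finite length. If $X$ is conformally stable, then it is distinguishing.
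\end{enumerate}
\end{theorem}
\begin{proof}
(i) Suppose not. Up to time reversal, there are causal curves from a point $x$ to points $y_n\to x$ that all leave a compact ball $\overline B(x,r)\subset W$. Let $z_n$ be the last point of the $n$-th curve with $d(x,z_n)=r$. Passing to a subsequence, $z_n\to z\neq x$. By (R1) we have $z\leq x$, so $I^+(x)\subset I^+(z)$. Conversely, if $z\ll y$, then $x\leq z_n\ll y$ for large $n$. Thus $I^+(z)=I^+(x)$, a contradiction.

(ii) Up to time reversal, suppose that $I^+(p)=I^+(q)$ with $p\neq q$. Let $\gamma$ be a curve from $p$ as in (R2), and put $S_t:=S(p,\gamma_t)$. By (R2), $I(p,\gamma_t)\subset S_t$. The sets $S_t$ are closed and nested, and $K:=\bigcap_{t>0}S_t$ is compact by (C2). Let $N$ be a relatively compact open neighbourhood of $K$. Then $S_t\subset N$ for some $t>0$, since otherwise (C2) would produce a point of $K\setminus N$. Apply Lemma~\ref{lem:osc} with $y=\gamma_t$ and join consecutive points. This gives causal curves in $\overline N$ of arbitrarily large $d$-length, a contradiction.
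\end{proof}

\subsection{An obstruction for every definition of conformal change}

The restrictions above cannot be avoided altogether by changing the definition of $\tau_\Omega$. Let $X=\R^2$ with the Euclidean distance. Put $(u,v)\ll(u',v')$ if $u<u'$, and let $\leq$ be the union of $\ll$ and equality. Define
\[
\tau\big((u,v),(u',v')\big):=\max(u'-u,0).
\]
This space is intrinsic, $\leq$ is a partial order, and $\tau$ is finite and continuous.

\begin{proposition}\label{prop:nogo}
Let $\mathcal T\ni\tau$ be any set of time separation functions for $(X,d,\ll,\leq)$. There is no action $(\rho,\Omega)\mapsto\rho^\Omega$ of the multiplicative group of conformal factors on $\mathcal T$ such that
\begin{enumerate}[label=\textup{(\roman*)}]\itemsep0pt
\item $\tau^c=c\tau$ for all constants $c>0$;
\item $\Phi^*(\tau^\Omega)=\tau^{\Omega\circ\Phi}$ for every isometry $\Phi$ of $(X,d)$ that preserves $\tau$.
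\end{enumerate}
\end{proposition}
\begin{proof}
Let $\rho\in\mathcal T$ and $(u,v)\ll y$. For any $\tilde v$ and small $\varepsilon>0$, we have $\rho((u,v),y)\geq\rho((u+\varepsilon,\tilde v),y)$. Lower semicontinuity gives $\rho((u,v),y)\geq\rho((u,\tilde v),y)$. So $\rho$ does not depend on the $v$-coordinate of its first argument, and likewise of its second. Thus $\Phi^*\rho=\rho$ for $\Phi(u,v):=(u,v+1)$.

For $\Omega:=e^v$ we have $\Omega\circ\Phi=e\,\Omega$, so (ii) gives $\tau^\Omega=\tau^{e\Omega}$. Acting by $1/\Omega$ and using (i), we get $\tau=e\tau$, which is false.
\end{proof}

\begin{remark}
On the strip $0\leq v\leq1$ of this space, (C1) and (C2) hold. For $\Omega=1+v$ one finds $\tau_\Omega=2\tau$ and $(\tau_\Omega)_{1/\Omega}=2\tau$. So (C3) cannot be omitted.
\end{remark}

\section{Applications}\label{sec:appl}

In the first three subsections, $(M,g)$ is a smooth spacetime, $L_g$ is its length functional and $\tau=\tau_g$ is its time separation function. We call the causal curves of Lorentzian geometry \emph{$g$-causal}. They satisfy $L_g\leq L^\tau$, so the induced pre-length space is intrinsic. Here \emph{totally imprisoning} has its classical meaning: some future or past inextendible $g$-causal curve stays in a compact set.

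\subsection{Imprisonment and infinite time separation}

We push an imprisoned null geodesic along a timelike vector field, a device familiar from \cite[\S\S6.4, 8.5]{HE73}. Here the geodesic is chosen to be complete in one direction, and the deformation is designed to have infinite length.

\begin{proposition}\label{prop:imprison}
If $(M,g)$ is totally imprisoning, then there is $p\in M$ such that $\tau(p,q)=\infty$ for all $q\in I^+(p)$, or $\tau(q,p)=\infty$ for all $q\in I^-(p)$.
\end{proposition}
\begin{proof}
A point on a closed timelike curve has this property, so assume that $M$ is chronological. By \cite[Prop.~3.4(ii)]{Min08}, the limit set of an imprisoned causal curve then contains an inextendible null geodesic. So some compact set $K$ contains such a geodesic. Fix a smooth future directed vector field $\xi$ with $g(\xi,\xi)=-1$.

\emph{Step 1: a recurrent geodesic that is complete in one direction.}
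Let $N:=\{v\in TM: g(v,v)=0,\ g(v,\xi)=-1\}$. For $v\in N$, let $\lambda_v$ be the maximal geodesic with $\lambda_v'(0)=v$, and put $E_v(s):=-g(\lambda_v'(s),\xi)>0$. Introduce the parameter $r=\int_0^sE_v$, and set
\[
\psi_r(v):=\lambda_v'(s)/E_v(s),\qquad e(v,r):=E_v(s).
\]
Then $\psi$ is the local flow of a smooth vector field on $N$, and $e(v,r+r')=e(v,r)\,e(\psi_rv,r')$. The part of $N$ over $K$ is compact, so it contains a nonempty compact invariant set $\Sigma$, on which $\psi$ is complete. By the Krylov--Bogolyubov theorem, $\Sigma$ carries an invariant probability measure $m$.

The domain of $\lambda_v$ has length $A(v)=\int_\R dr/e(v,r)\in(0,\infty]$, and $A(\psi_rv)=e(v,r)A(v)$. Hence $\int_\R dr/A(\psi_rv)$ equals $1$ if $A(v)<\infty$ and $0$ otherwise. By Tonelli's theorem and invariance,
\[
\int_\R\Big(\int_\Sigma\frac{dm}{A}\Big)\,dr\leq1 .
\]
Therefore $A=\infty$ almost everywhere. By Poincar\'e's theorem, almost every $v$ is recurrent in both time directions. Fix $v$ with both properties. Reversing time if necessary, we may assume that $\lambda:=\lambda_v$ is defined on $(-\infty,0]$. Put $p:=\lambda(0)$ and $E:=E_v$, so that $E(0)=1$.

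Choose $r_n\to+\infty$ with $\psi_{r_n}v\to v$. For fixed $r$ we have $\psi_{r_n+r}v\to\psi_rv$, and the base point of $\psi_{r_n+r}v$ is in $J^+(p)$ for large $n$. So every $\lambda(s)$ lies in $\overline{J^+(p)}$, and
\begin{equation}\label{eq:recur}
I^+(\lambda(s))\subset I^+(p)\qquad\text{for all }s\leq0 .
\end{equation}

\emph{Step 2: a timelike deformation of infinite length.}
Let $\phi_u$ be the flow of $\xi$. For a small function $u(s)\geq0$, put $c(s):=\phi_{u(s)}(\lambda(s))$, so that $c'=d\phi_u(\lambda'+u'\xi)$. Uniformly on $K$ we have $\phi_u^*g=g+u\,\mathcal L_\xi g+O(u^2)$, and $\lambda'$ has size $O(E)$ in any Riemannian metric. Moreover
\[
(\mathcal L_\xi g)(\lambda',\lambda')=2g(\nabla_{\lambda'}\xi,\lambda')=-2E',\qquad(\mathcal L_\xi g)(\xi,\xi)=0 .
\]
It follows that
\[
-g(c',c')\geq2u'E+u'^2+2uE'-C\big(u|u'|E+u^2E^2+u^2u'^2\big).
\]
Now $Cu|u'|E\leq\frac12u'^2+\frac12C^2u^2E^2$, and $Cu^2\leq\frac12$ for small $u$. So there are constants $u_0,C_1>0$ such that
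\begin{equation}\label{eq:riccati}
-g(c',c')\geq2(uE)'-C_1(uE)^2\qquad\text{whenever }0\leq u\leq u_0 .
\end{equation}
The formula for $E'$ also gives $|E'|\leq C_2E^2$ for some $C_2\geq1$. Thus $|(1/E)'|\leq C_2$, and $1/E(s)\leq C_2(1-s)$ for $s\leq0$. For $0<a\leq\min(u_0/C_2,1/C_1)$, choose
\[
u(s):=\frac{a}{(1-s)E(s)},\qquad s\leq0 .
\]
Then $0<u\leq u_0$, and \eqref{eq:riccati} gives $-g(c',c')\geq a/(1-s)^2$. So $c$ is timelike and has infinite length on $(-\infty,0]$. It is future directed, because $c'(s)$ depends continuously on $a$ and tends to $\lambda'(s)$ as $a\to0$.

By \eqref{eq:recur}, $p\ll c(s)$ for all $s$. Since $c(0)=\phi_a(p)$, we conclude that $\tau(p,\phi_a(p))=\infty$. Any $q\in I^+(p)$ satisfies $\phi_a(p)\ll q$ for small $a$, so $\tau(p,q)=\infty$.
\end{proof}

\subsection{The exact range of compatibility with smooth spacetimes}

We need a standard way of enlarging time separations; compare \cite[Lemma~2.1]{Min09}.

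\begin{lemma}\label{lem:blow}
If $z_n\in I(x_n,y_n)$ and $(z_n)$ has no convergent subsequence, then there is a smooth $\Omega>0$ with $\tau_{\Omega^2g}(x_n,y_n)\geq n$ for all $n$.
\end{lemma}
\begin{proof}
Join $x_n$ to $y_n$ by a timelike curve through $z_n$. Take $\Omega=1+\sum_nc_n\varphi_n$, where $\varphi_n\geq0$ is a bump function supported in $B(z_n,1/n)$ with $\varphi_n(z_n)=1$, and $c_n$ is large. The sum is locally finite.
\end{proof}

\begin{theorem}\label{thm:smooth}
For a smooth spacetime $(M,g)$ the following are equivalent. Here $\gamma$ ranges over the smooth timelike curves on compact intervals, and $\tilde g$ over the smooth metrics conformal to $g$.
\begin{enumerate}[label=\textup{(\roman*)}]\itemsep0pt
\item $(M,g)$ is distinguishing.
\item $L^{\tau_{\tilde g}}(\gamma)=L_{\tilde g}(\gamma)$ for all $\tilde g$ and $\gamma$.
\item $L^{\tau_{\tilde g}}(\gamma)<\infty$ for all $\tilde g$ and $\gamma$.
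\item The induced pre-length space is conformally stable, and $L^\tau(\gamma)<\infty$ for all $\gamma$.
\end{enumerate}
In that case $L^\tau_\Omega=L_{\Omega^2g}$ and $\tau_\Omega=\tau_{\Omega^2g}$ for every smooth $\Omega>0$.
\end{theorem}
\begin{proof}
Assume (i). Then the property defining distinction along curves holds for $g$-causal curves \cite[\S6.4]{HE73}, \cite[Thm.~1.1 and its proof]{Min09}. Let $\eta$ be a causal curve of the pre-length space. Subdividing, we may assume that it lies in a small open set $W$ that is a strongly causal spacetime in its own right, with time separation $\tau^W$. For $s$ close to $t$, all $g$-causal curves between $\eta_s$ and $\eta_t$ stay in $W$. So these points are causally related within $W$, and $\tau=\tau^W$ on this pair.

By Lemma~\ref{lem:cousin}, $\eta$ is causal for the pre-length structure of $W$, and every partition has a refinement on which the sums for $\tau$ and $\tau^W$ agree. Hence $L^\tau(\eta)=L^{\tau^W}(\eta)$. When parametrised by a local time coordinate, $\eta$ is Lipschitz. In a strongly causal spacetime such a curve is $g$-causal and its two lengths agree \cite[Lemma~2.21, Prop.~2.32]{KS18}. Thus $\eta$ is $g$-causal and $L^\tau(\eta)=L_g(\eta)$.

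It follows that the pre-length space is distinguishing along curves, and Theorem~\ref{thm:dist} gives (iv). The last assertion follows from \eqref{eq:int}. Applying the argument to each $\tilde g$ gives (ii).

Clearly (ii) implies (iii). To see that (iv) implies (iii), note that $L_{\Omega^2g}\leq L^\tau_\Omega$ on $g$-causal curves, so $\tau_{\Omega^2g}\leq\tau_\Omega$. By Theorem~\ref{thm:group}, $L^{\tau_{\Omega^2g}}(\gamma)\leq L^{\tau_\Omega}(\gamma)=L^\tau_\Omega(\gamma)<\infty$.

Finally assume (iii). By Proposition~\ref{prop:imprison} and Lemma~\ref{lem:atoms}, $M$ is non-totally imprisoning. Up to time reversal, suppose that $I^+(p)=I^+(q)$ with $p\neq q$, and let $\gamma\colon[0,1]\to M$ be a smooth timelike curve from $p$. By Lemma~\ref{lem:osc}, each $I(p,\gamma_t)$ with $t>0$ contains a past inextendible timelike curve. So none of these sets is relatively compact, and there are $z_n\in I(p,\gamma_{1/n})$ without a convergent subsequence. Lemma~\ref{lem:blow} gives $\tilde g$ with $\tau_{\tilde g}(p,\gamma_t)=\infty$ for all $t>0$. This contradicts (iii).
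\end{proof}

The finiteness in (iv) excludes, for instance, spacetimes with $\tau\equiv\infty$, which are trivially conformally stable. The next example shows that one-sided distinction does not suffice for either of the two conclusions of \cite{MMSZ25}. It is a slit cylinder of the kind used in \cite[\S6.4]{HE73}.

\begin{example}[Misner space with a slit]\label{ex:misner}
Let $M=(\R\times\R/\Z)\setminus\{u\leq0,\ \theta=0\}$, with coordinates $(u,\theta)$ and metric $g=-d\theta\,(du-u\,d\theta)$. Future causal vectors satisfy $\theta'\geq0$ and $u'\geq u\theta'$. The region $M_+=\{u>0\}$ is a future set on which $u$ is a time function. On $\{u\leq0\}$ we have $0<\theta<1$, and $g=-d(e^\theta)\,d(ue^{-\theta})$ is the Minkowski metric in null coordinates. Hence $M$ is causal and past distinguishing. In $M_+$,
\[
\theta'(u'-u\theta')\leq\frac{u'^2}{4u}=\big((\sqrt u)'\big)^2 .
\]
So $\tau_g$ is finite on $M\times M$, and $\tau_g(x,y)\leq\sqrt{u(y)}$ for $x,y\in M_+$.

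Let $f:=(u^2+\sin^2\pi\theta)^{-1}$, which is smooth and positive on $M$. Put $\tilde\tau:=\tau_{f^2g}$ and $p:=(0,\frac12)$. For small $\varepsilon>0$, go from $p$ to $(\varepsilon,\frac12)$ along $\theta=\frac12$, and then follow $u=\varepsilon e^{2\theta-1}$ for $\frac12\leq\theta\leq\frac32$. The second arc has $g$-speed at least $\sqrt\varepsilon$, and $f\geq\kappa\varepsilon^{-2}$ on the part $|\theta-1|\leq\varepsilon$, for a constant $\kappa>0$. So the curve has $f^2g$-length at least $2\kappa\varepsilon^{-1/2}$. Its endpoint tends to $p$ as $\varepsilon\to0$. Therefore $\tilde\tau(p,q)=\infty$ for all $q\gg p$. Let $\gamma\colon[0,1]\to M$ be a smooth timelike curve from $p$; it lies in $M_+$ for $t>0$.

For the metric $g$, we have $\tau_f\geq\tilde\tau$, so $L^{\tau_f}(\gamma)=\infty>L^\tau_f(\gamma)$. Thus conformal changes cannot be composed, although $\tau$ is finite.

For the metric $f^2g$, the curve $\gamma$ has infinite $\tilde\tau$-length, so $\tilde\tau_{1/f}(p,\gamma_1)=\infty$. On the other hand, Theorem~\ref{thm:smooth} applies to the future set $M_+$. It gives $\tilde\tau_{1/f}(\gamma_t,\gamma_1)=\tau_g(\gamma_t,\gamma_1)\leq\sqrt{u(\gamma_1)}$ for $0<t<1$. Thus $\tilde\tau_{1/f}$ is not lower semicontinuous.
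\end{example}

\subsection{Global hyperbolicity without a causality hypothesis}

\begin{corollary}\label{cor:gh}
A smooth spacetime $(M,g)$ is globally hyperbolic if and only if $\tau_{\Omega^2g}$ is finite for every smooth $\Omega>0$.
\end{corollary}
\begin{proof}
Necessity is classical \cite[Lemma~4.5]{BEE96}. Conversely, Proposition~\ref{prop:imprison} shows that $M$ is non-totally imprisoning. Lemma~\ref{lem:blow} shows that all chronological diamonds are relatively compact. These two properties together are equivalent to global hyperbolicity \cite[Cor.~3.3]{Min09}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:imprison} and Corollary~\ref{cor:gh} fail for metrics of class $C^{1,\alpha}$ with $0<\alpha<1$. On $\R\times\R/\Z$, the metric $-d\theta\,(du-|u|^{1+\alpha}d\theta)$ has a closed null curve and relatively compact diamonds. Along causal curves $u$ is monotone and the speed is at most $\frac12|u|^{-(1+\alpha)/2}u'$. So all conformal time separations are finite.
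\end{remark}

\subsection{Conformal completeness}

Beem proved that every non-totally imprisoning smooth spacetime is conformal to a timelike and null geodesically complete one \cite[Thm.~8]{Bee76a}. A causal curve in a pre-length space is \emph{maximising} if its length equals the time separation of its endpoints, and a \emph{geodesic} if it is locally maximising. A \emph{ray} is a curve on a half-open interval that has no limit at the open end and is maximising on all compact subintervals.

For rays there is a synthetic result. It is close in spirit to Beem's finite compactness \cite{Bee76b}, which Takahashi \cite{Tak25} has studied in Lorentzian length spaces.

\begin{theorem}\label{thm:rays}
Let $X$ be separable, locally compact, intrinsic and non-totally imprisoning. Suppose that \textup{(C1)} and \textup{(R2)} hold and that the sets $J^\pm(x)$ are closed. Then there is $\Omega$ such that every timelike ray of $(X,d,\ll,\leq,\tau_\Omega)$ has infinite length.
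\end{theorem}
\begin{proof}
Choose a dense sequence $(p_i)$ and an exhaustion by compact sets $K_n\subset\operatorname{int}K_{n+1}$. Put $U_n:=X\setminus K_n$. Let $p_i\ll p_j$, and let $z$ belong to the compact set $J^+(p_j)\cap\partial K_{n+1}\subset U_n$. A curve from $p_i$ to $z$ as in (R2) contains a point $z'\ll z$ with $T_{U_n}(p_i,z')>0$. On the neighbourhood $I^+(z')$ of $z$ we have $T_{U_n}(p_i,\cdot)\geq T_{U_n}(p_i,z')$. By compactness there is $\delta_n>0$ such that $T_{U_n}(p_i,z)\geq\delta_n$ for all such $z$ and all such $i,j\leq n$. Choose $\Omega$ with $\Omega\geq n/\delta_n$ on $U_n$ for every $n$.

Let $\gamma$ be a future timelike $\tau_\Omega$-ray, and fix $t>0$. Choose $i,j$ with $\gamma_0\ll p_i\ll p_j\ll\gamma_t$. The ray is not contained in a compact set, since otherwise it would have finite $d$-length and converge. So for all large $n$ it meets $\partial K_{n+1}$ at a point $z\in J^+(p_j)$. By \eqref{eq:lower}, its length is at least $\tau_\Omega(\gamma_0,z)\geq\tau_\Omega(p_i,z)\geq n$. The conditions on $\Omega$ are lower bounds, so we can impose their time reverses as well and cover past rays.
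\end{proof}

For geodesics the corresponding statement is false, even for the simplest causal structure.

\begin{theorem}\label{thm:beem}
There is a finite continuous time separation function $\tau$ on the Minkowski plane, with its usual topology and causal relations, that makes it a globally hyperbolic Lorentzian length space with the following property. For every conformal factor $\Omega$, there is a future inextendible timelike $\tau_\Omega$-geodesic of finite length.
\end{theorem}
\begin{proof}
Use coordinates $(t,x)$, and parametrise causal curves by $t$. Write $|\cdot|$ for the Minkowski length of a causal vector and $\tau^0$ for the Minkowski time separation.

\emph{Step 1: the space.} For $k\geq1$ choose a smooth function $f_k$ on $[0,1]$ with $|f_k'|\leq\tanh k$ and
\[
f_k(t)=\tanh(k)\min(t,1-t)\qquad\text{for }|t-\tfrac12|\geq\delta_k .
\]
Take $\delta_k\in(0,\frac14)$ tending to $0$, and so small that $f_k<f_{k+1}$ on $(0,1)$. Let $\Gamma_{n,k}$ be the graph of $f_k(t-n)$ over $[n,n+1]$, for $n\in\Z$. It is a timelike arc between the \emph{nodes} $(n,0)$ and $(n+1,0)$, of Minkowski length at most $1/\cosh k+2\delta_k$. The union $Z$ of these arcs and of the null polygon $x=\operatorname{dist}(t,\Z)$ is closed. Define
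\[
w:=1\ \text{ on }Z,\qquad w:=\min\big(\tfrac12,\operatorname{dist}(\cdot,\Z\times\{0\})\big)\ \text{ off }Z .
\]
This function is positive, bounded and upper semicontinuous. Put $L_w(\gamma):=\int w(\gamma)|\gamma'|$, and let $\tau$ be its supremum over the causal curves joining two points. Then $\tau\leq\tau^0$, and $\tau>0$ exactly where $\tau^0>0$. The reverse triangle inequality follows by concatenation.

Since $w$ is a decreasing limit of smooth positive functions, $L_w$ is an infimum of lengths for smooth conformal metrics. So it is upper semicontinuous under uniform convergence. By the limit curve theorem, $L_w$-maximisers exist and $\tau$ is upper semicontinuous. The finite-length case in the proof of Theorem~\ref{thm:lsc}, with the measure $w|\gamma'|\,dt$, shows that $\tau$ is lower semicontinuous.

Clearly $L_w\leq L^\tau$. Conversely, join the points of finer and finer partitions of $\gamma$ by maximisers. The resulting curves converge uniformly to $\gamma$ and have $L_w$-length at least $L^\tau(\gamma)$. Hence $L^\tau=L_w$. So the space is intrinsic, and chronological diamonds are localising neighbourhoods. The remaining axioms and global hyperbolicity are inherited from Minkowski space. By Theorems~\ref{thm:group} and~\ref{thm:dist},
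\[
L^{\tau_\Omega}(\gamma)=L^\tau_\Omega(\gamma)=\int(\Omega w)(\gamma)\,|\gamma'| .
\]

\emph{Step 2: the geodesic.} Given $\Omega$, choose $k_n$ so large that $L^\tau_\Omega(\Gamma_{n,k_n})\leq2^{-n}$. The curve $\gamma=\bigcup_{n\geq0}\Gamma_{n,k_n}$ is timelike and future inextendible, and has finite length. We show that it is maximising near each of its points $P$.

A competitor has the same velocity as $\gamma$ almost everywhere on the closed set of times where the two curves agree. So it suffices to consider causal curves $\beta$ that meet $\gamma$ only at their endpoints $A$ and $B$, both close to $P$. Let $l$ be the Minkowski length of $\gamma$ between $A$ and $B$. All curves in question lie in a small diamond, where $\Omega$ is nearly constant, and $w=1$ on $\gamma$. Hence it is enough to prove that $L_w(\beta)\leq\frac34l$.

If $P$ is not a node, then $Z$ coincides with $\gamma$ near $P$. So $L_w(\beta)\leq\frac12\tau^0(A,B)\leq\frac34l$ for $A,B$ close to $P$, because $\gamma$ is smooth and timelike there.

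Now let $P$ be a node. Near $P$ we have $\tau^0(A,B)\leq Cl$, with $C$ depending only on the slopes of $\gamma$ at $P$. Also $w\leq1/(4C)$ off $Z$ in a small diamond about $P$. So the part of $\beta$ off $Z$ contributes at most $l/4$. Near $P$, the set $Z$ consists of two null segments, which contribute nothing, and of timelike segments issuing from $P$. Within each of the cones $I^\pm(P)$, the rapidities of these segments differ by at least $1$.

Let $\sigma$ be the signed Minkowski proper time from $P$. Put $a:=\sigma(A)$ and $b:=\sigma(B)$, so that $l=b-a$. In each cone, $|\beta'|\leq(\sigma\circ\beta)'$. If $Q\leq Q'$ lie on different segments in $I^+(P)$, then comparing null coordinates gives $\sigma(Q')\geq e\,\sigma(Q)$. So, with $a_+:=\max(a,0)$ and $b_+:=\max(b,0)$, the points of $\beta$ on the other segments in $I^+(P)$ satisfy
\[
e\,a_+\leq\sigma\leq b_+/e .
\]
They therefore contribute at most $(b_+-a_+)/e$. Adding the time-reversed estimate for $I^-(P)$, the timelike segments contribute at most $(b-a)/e$. Altogether $L_w(\beta)\leq(\frac14+\frac1e)\,l<\frac34l$.
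\end{proof}

\section{Outlook}

A synthetic theory of conformal infinity can now be set up on spaces that are distinguishing along curves. Theorem~\ref{thm:smooth} shows that, for the construction of \cite{MMSZ25}, this is the exact range in which it agrees with the classical theory on whole conformal classes.

The space of Theorem~\ref{thm:beem} has branching geodesics and a discontinuous length density. We do not know whether Beem's theorem for timelike geodesics holds under a non-branching assumption, under synthetic curvature bounds, or for spacetimes with continuous metric.

\end{document}
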